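\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{result}{Result}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Lr}{\mathcal{L}}
\newcommand{\Amp}{\mathcal{A}}
\newcommand{\bsco}{\widehat{\beta}}
\newcommand{\bplus}{\widehat{\beta}_{+}}
\newcommand{\Fsco}{\widehat{\F}}
\newcommand{\Bopt}{\B_{\mathrm{opt}}}
\newcommand{\BP}{\B_{\mathrm{P}}}
\newcommand{\pfa}{p_{\mathrm{fa}}}
\newcommand{\pdet}{p_{\mathrm{det}}}
\newcommand{\EG}{E_{\mathrm{G}}}
\newcommand{\ES}{E_{\mathrm{S}}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ve}{\boldsymbol{e}}
\newcommand{\T}{^{\mathrm{T}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Analytic Bayes factor with a common polarization\\ for semi-coherent continuous gravitational-wave searches}
\author{Claude}
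\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Prix's weak-signal Bayes factor $\bsco$ by requiring the signal amplitude and polarization to be the same in all segments of a semi-coherent search. The $\bsco$-statistic is the first of four Stokes parameters summed over segments. Keeping all four gives a fully analytic statistic $\bplus$, computed from five running sums. We prove that it can be tuned to be strictly more powerful than $\bsco$ for any isotropic population and any false-alarm probability, as soon as two segments respond to both polarizations. For many segments and small false-alarm probability it reaches the best sensitivity of any statistic that discards the phases between segments. Its gain in amplitude over $\bsco$ is then $2^{1/4}$, or $68\%$ in volume, for segments equally sensitive to both polarizations. A second version needs one two-dimensional integral per template. For many segments it is optimal at every false-alarm probability, and strictly more powerful than the summed $\F$-, $\B$- and $\beta$-statistics and than maximization over polarization as in PowerFlux. For any number of equal segments, a closed-form eigenvalue statistic comes within $5\%$ of the optimal amplitude at small false-alarm probability.
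\end{abstract}

\section{Introduction}

Searches for continuous gravitational waves (CWs) from unknown neutron stars are limited by computing cost \cite{Riles,Wette}. Most of them are therefore semi-coherent: the data are matched-filtered in $N$ segments, and the results are combined without using the relative phases of the segments. The choice of statistic for this combination directly affects the distance to which a source can be seen.

The traditional choice is to sum the maximum-likelihood $\F$-statistic of Jaranowski, Kr\'olak and Schutz (JKS) \cite{JKS}. The optimal statistic for a given population is a Bayes factor \cite{Searle}, which led to the $\B$-statistic \cite{PrixKrishnan,Whelan} and its analytic approximation by Bero and Whelan \cite{BeroWhelan}. For short or unequal segments, the dominant-response statistic $\F_{\mathrm{AB}}$ and segment weights improve on the summed $\F$-statistic \cite{Covas1,Covas2}. Prix \cite{Prix} unified these findings by expanding the Bayes factor for a half-Gaussian amplitude prior of scale $H$ to first order in $H^2$. In his simulations the resulting $\bsco$-statistic matched or exceeded the other semi-coherent statistics tested, for segments from $900\,$s to $10$ days.

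All these statistics add one number per segment. In the Bayesian derivation this comes from giving each segment its own amplitude parameters \cite{PGM}. A real source keeps its amplitude $h_0$, inclination $\iota$ and polarization angle $\psi$ throughout the observation.

This fact has been used before. The PowerFlux method builds polarization-matched power sums out of a few polarization-independent ones \cite{S5,Dergachev}. Mendell and Wette \cite{MendellWette} estimated the polarization from such sums, and asked which filter of the power is Neyman--Pearson optimal. Cutler \cite{Cutler} maximized the likelihood over common $(h_0,\iota,\psi)$ and $N$ phases by an iterative method. He found a gain of roughly $10$--$15\%$ over the summed $\F$-statistic in one numerical example, and noted that halving the degrees of freedom in a simplified model gives a factor $2^{1/4}$.

Here we derive analytic Bayes factors with a common polarization, and prove how they compare with the earlier statistics and with the optimum. The main statistic is $\bplus$, given in \eqref{eq:bplus}. Its advantage over $\bsco$ is established for finite sets of unequal segments (Result~\ref{res:finite}), and its gain is computed for arbitrary antenna patterns in the limit of many segments (Result~\ref{res:gain}). A version $\BP$ with the exact isotropic prior is optimal in that limit at every false-alarm probability (Result~\ref{res:opt}). Results~\ref{res:equal} and \ref{res:five} cover equal segments with signals of any strength. All results are analytic, and no simulations were performed.

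Section~\ref{sec:formalism} sets up the formalism, Sec.~\ref{sec:bayes} constructs the statistics and Sec.~\ref{sec:distr} gives their distributions. Sensitivity is the subject of Sec.~\ref{sec:sens}, and we conclude in Sec.~\ref{sec:concl}. Appendices~\ref{app:limit} and \ref{app:five} contain the longer proofs, and Appendix~\ref{app:relation} gives the comparison with PowerFlux and with Cutler's statistic.

\section{The semi-coherent formalism}
\label{sec:formalism}

\subsection{Signal model}

We consider a single phase-evolution template, Gaussian noise of known spectrum and the long-wavelength limit. Segment $\ell=1,\dots,N$ provides four matched-filter outputs $x_1,\dots,x_4$ in the JKS basis. We combine them, and the JKS amplitudes $\Amp^\mu$, into complex two-vectors,
\begin{equation}
\xi_\ell\equiv\frac1{\sqrt2}\begin{pmatrix}x_1-ix_3\\x_2-ix_4\end{pmatrix}_{\!\ell},\qquad
a\equiv\frac1{\sqrt2}\begin{pmatrix}\Amp^1-i\Amp^3\\\Amp^2-i\Amp^4\end{pmatrix}=\frac{h_0e^{i\phi_0}}{\sqrt2}\,\ve .
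\end{equation}
With $\eta\equiv\cos\iota$, the polarization vector $\ve$ and the response matrix of a segment are
\begin{equation}
\ve\equiv\begin{pmatrix}\frac12(1+\eta^2)\cos2\psi+i\eta\sin2\psi\\ \frac12(1+\eta^2)\sin2\psi-i\eta\cos2\psi\end{pmatrix},\qquad
K_\ell\equiv\gamma_\ell\begin{pmatrix}A_\ell&C_\ell\\C_\ell&B_\ell\end{pmatrix}.
\end{equation}
As in \cite{Prix}, $\gamma_\ell$ is the amount of data divided by the noise power spectral density, and $A_\ell,B_\ell,C_\ell$ are the averaged antenna-pattern coefficients.

In noise, the $\xi_\ell$ are independent circular complex Gaussians with covariance $K_\ell$. A signal adds the mean $K_\ell a\,e^{i\phi_\ell}$, where $\phi_\ell$ is the phase offset in that segment. In terms of the signal power $\rho_\ell^2$ we define
\begin{equation}
s_\ell\equiv a^\dagger K_\ell a=\tfrac12\rho_\ell^2,\qquad S\equiv\sum_\ell s_\ell,\qquad d^2\equiv\sum_\ell s_\ell^2 .
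\end{equation}

A \emph{population} has uniformly distributed $\eta$ and $\psi$, and any independent distribution of $h_0>0$. We write $\av{\cdot}$ for the average over the population. Expectations over the data are $\EG$ in noise, $E_a$ for a given signal, and $\ES=\av{E_a}$.

\subsection{Likelihood ratio and optimal statistic}

The log-likelihood ratio of one segment is $2\,\mathrm{Re}(e^{-i\phi_\ell}a^\dagger\xi_\ell)-s_\ell$. Averaging the likelihood ratio over the phases gives
\begin{equation}
\label{eq:L}
\Lr(a)=\prod_\ell\Lr_\ell(a),\qquad \Lr_\ell(a)\equiv e^{-s_\ell}I_0\big(2|a^\dagger\xi_\ell|\big),\qquad \Bopt\equiv\av{\Lr(a)} .
\end{equation}
We call a statistic \emph{semi-coherent} if it is unchanged when each $\xi_\ell$ is multiplied by its own phase factor. Its distribution then does not depend on the $\phi_\ell$, so we may take them to be uniform and independent. By the Neyman--Pearson lemma, $\Bopt$ has the largest detection probability $\pdet$ among semi-coherent statistics at each false-alarm probability $\pfa\in(0,1)$. It requires a three-dimensional integral with $N$ Bessel functions at every node, so we use it only as a benchmark.

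\subsection{Stokes parameters}

We introduce the Hermitian matrices
\begin{equation}
\tau_0=\begin{pmatrix}1&0\\0&1\end{pmatrix},\quad
\tau_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
\tau_2=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\tau_3=\begin{pmatrix}0&i\\-i&0\end{pmatrix}.
\end{equation}
The Stokes parameters of a segment are $\xi_\ell^\dagger\tau_j\xi_\ell$, namely $\frac12(x_1^2+x_3^2)\pm\frac12(x_2^2+x_4^2)$ for $j=0,1$, then $x_1x_2+x_3x_4$, and finally the \emph{helicity}
\begin{equation}
V_\ell\equiv\xi_\ell^\dagger\tau_3\xi_\ell=(x_1x_4-x_2x_3)_\ell .
\end{equation}
Summing over segments and subtracting the noise mean, we define
\begin{equation}
W\equiv\sum_\ell\xi_\ell\xi_\ell^\dagger,\qquad X_j\equiv\tr\Big[\tau_j\Big(W-\sum_\ell K_\ell\Big)\Big].
\end{equation}
The statistic of \cite{Prix} is $\bsco=2\tr W/\overline\gamma$, with $\overline\gamma$ the mean of the $\gamma_\ell$. It is therefore equivalent to $X_0$.

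The Stokes vector $\theta$ of the signal is defined by $aa^\dagger=\sum_j\theta^j\tau_j$, which gives\footnote{The last component contributes a term proportional to $\eta(1+\eta^2)V_\ell$ to $|a^\dagger\xi_\ell|^2$. This term follows from Appendix~C of \cite{Prix} but is missing from the expression for $q^2$ in its main text. It averages to zero and does not affect $\bsco$.}
\begin{equation}
\label{eq:theta}
\theta=\frac{h_0^2}{16}\Big(1+6\eta^2+\eta^4,\ (1-\eta^2)^2\cos4\psi,\ (1-\eta^2)^2\sin4\psi,\ 4\eta(1+\eta^2)\Big).
\end{equation}
The noise covariance $G$ of $X$ also determines its response to a signal:
\begin{equation}
G_{jk}=\sum_\ell\tr(\tau_jK_\ell\tau_kK_\ell),\qquad E_a[X]=G\theta,\qquad \theta\T G\theta=d^2 .
\end{equation}
In particular $G_{00}=\sum_\ell\tr K_\ell^2$ and $G_{33}=2\sum_\ell\det K_\ell$. Since the $K_\ell$ are real, $G_{j3}=0$ for $j\ne3$.

We assume that the $3\times3$ block $G_{\mathrm{lin}}$ with indices $0,1,2$ is invertible, which holds if any one $K_\ell$ is invertible. The rank of $G$ is then $r=4$, unless all $K_\ell$ are singular. In that case $V_\ell=0$, all terms with index $3$ are dropped, and $r=3$.

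\section{Bayes factors with a common polarization}
\label{sec:bayes}

\subsection{Motivation}

When every $s_\ell$ is small, \eqref{eq:L} reduces to
\begin{equation}
\label{eq:lan}
\Lr(a)\approx\exp\left(\theta\cdot X-\tfrac12\theta\T G\theta\right),
\end{equation}
in a sense made precise in Appendix~\ref{app:limit}. For a half-Gaussian $h_0$-prior of scale $H$, \eqref{eq:theta} gives $\av\theta=(H^2/5,0,0,0)$. Linearizing the exponential therefore yields $1+H^2X_0/5$, which is the weak-signal Bayes factor of \cite{Prix}.

However, the exponent in \eqref{eq:lan} is of order $d^2$, and a detectable signal has $d$ of at least a few, however weak it is in each segment. The exponential should therefore be kept, and all four $X_j$ then contribute.

\subsection{The analytic statistic $\bplus$}

The average of \eqref{eq:lan} is elementary if we model $\theta$ as Gaussian, with the physical mean $(\mu,0,0,0)$, $\mu=H^2/5$, and covariance $vG^{-1}$. Under this model $X$ is Gaussian with covariance $(1+v)G$, and the log Bayes factor is
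\begin{equation}
\label{eq:Bv}
\frac{2\mu X_0-\mu^2G_{00}+v\,X\T G^{-1}X}{2(1+v)}-\frac r2\ln(1+v).
\end{equation}
At $v=0$ this is equivalent to $\bsco$, which thus corresponds to replacing the Stokes vector by its prior mean. The Gaussian model serves only to suggest a statistic. All statements about sensitivity below refer to physical signals.

We make two small changes to \eqref{eq:Bv}. We replace $G_{33}$ by $\sum_\ell V_\ell^2$, whose noise mean is $G_{33}$, and we give the helicity term its own coefficient. Up to a positive factor and an offset, this defines
\begin{equation}
\label{eq:bplus}
\bplus\equiv t+\eps R+\eps'Q,
\end{equation}
with constants $\eps,\eps'\ge0$ and
\begin{equation}
t\equiv\frac{X_0}{\sqrt{G_{00}}},\qquad
R\equiv\frac{\big(\sum_\ell V_\ell\big)^2}{\sum_\ell V_\ell^2},\qquad
Q\equiv\sum_{j,k=0}^2X_j\,(G_{\mathrm{lin}}^{-1})^{jk}X_k .
\end{equation}
Here $t$ is $\bsco$ normalized to zero mean and unit variance in noise. Each template requires five running sums, of the four Stokes parameters and of $V_\ell^2$. The matrix $G$ is shared by all templates with the same sky position and noise floor.

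\subsection{The isotropic-prior statistic $\BP$}

We can also keep the isotropic prior exactly. For each polarization let
\begin{equation}
k_\ell\equiv\ve^\dagger K_\ell\ve,\qquad k\equiv\sum_\ell k_\ell,\qquad
\nu\equiv\frac{k^2}{\sum_\ell k_\ell^2}=\frac{S^2}{d^2},\qquad Y\equiv\frac{\nu}{k}\,\ve^\dagger W\ve .
\end{equation}
In noise $Y$ has mean and variance $\nu\ge1$, and a signal with this polarization raises its mean by $S=h_0^2k/2$. Following the moment-matching idea of \cite{Satterthwaite}, we use the likelihood ratio that would apply if $2Y$ were $\chi^2$-distributed with $2\nu$ degrees of freedom and noncentrality $2S$:
\begin{equation}
\label{eq:BP}
\widetilde\Lr(a)\equiv e^{-S}\,{}_0F_1(;\nu;SY),\qquad \BP\equiv\big\langle\widetilde\Lr(a)\big\rangle .
\end{equation}
For the half-Gaussian prior, the $h_0$-average of $S^ne^{-S}$ is $(\frac12)_n(H^2k)^n(1+H^2k)^{-n-1/2}$. Integrating term by term gives
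\begin{equation}
\label{eq:BPH}
\BP=\frac1\pi\int_{-1}^1d\eta\int_{-\pi/4}^{\pi/4}\frac{d\psi}{\sqrt{1+H^2k}}\;{}_1F_1\!\left(\frac12;\nu;\frac{H^2k\,Y}{1+H^2k}\right).
\end{equation}
For $N=1$ this is the generalized $\B_{\mathrm H}$-statistic of \cite{Prix}, because ${}_1F_1(\frac12;1;2\Theta)=e^\Theta I_0(\Theta)$. For any $N$, its first order in $H^2$ is again $1+H^2X_0/5$. The data enter only through $W$, so the integral is evaluated once per template instead of once per segment. In the results below, $\BP$ is built with the $h_0$-distribution of the population considered.

\section{Distribution of the statistics}
\label{sec:distr}

\subsection{Many segments}
\label{sec:many}

The \emph{many-segment limit} refers to a sequence of searches in which no segment dominates. We choose the unit of $h_0$ so that $G_{00}=1$, and require that $\kappa\equiv\max_\ell\tr K_\ell\to0$ and that $G$ converges without loss of rank. The population is held fixed in these units, which keeps $d$ finite. For segments of comparable sensitivity, $\kappa=O(N^{-1/2})$.

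The third absolute moments of the terms in $X$ sum to $O(\sum_\ell(\tr K_\ell)^3)=O(\kappa)$, and a signal changes the covariance of $X$ by $O(\kappa)$. By Lyapunov's theorem, $X$ becomes Gaussian with mean $G\theta$ and covariance $G$. The sum $\sum_\ell V_\ell^2$ has mean $G_{33}+O(\kappa)$ and variance $O(\kappa^2)$, so $R+Q$ has the same limit as $X\T G^{-1}X$.

In this limit $t$ is a unit-variance Gaussian with mean
\begin{equation}
d_\beta\equiv\frac{(G\theta)_0}{\sqrt{G_{00}}}=\frac{\sum_\ell a^\dagger K_\ell^2a}{\sqrt{\sum_\ell\tr K_\ell^2}} .
\end{equation}
Rotating the whitened vector $G^{-1/2}X$ so that $t$ is its first component shows that
\begin{equation}
\label{eq:split}
R+Q=t^2+R',\qquad R'\sim\chi^2_{r-1}(d^2-d_\beta^2),
\end{equation}
with $R'$ independent of $t$. The argument of $\chi^2$ denotes the noncentrality. In particular $d_\beta\le d$. For $\eps=\eps'=1/(2b)$, completing the square gives
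\begin{equation}
\label{eq:chi}
2b\,\bplus+b^2=(t+b)^2+R'\sim\chi_r^2\big(b^2+2b\,d_\beta+d^2\big).
\end{equation}
The limiting false-alarm and detection probabilities of $\bplus$ are therefore given by standard distributions, for arbitrary antenna patterns and noise floors.

\subsection{Equal segments}
\label{sec:equal}

By \emph{equal segments} we mean that $K_\ell=K$ for all $\ell$, with $K$ invertible. This describes stationary, gap-free segments of a whole number of sidereal days. Then $\nu=N$ for all polarizations, and the maximum of $Y$ over $\ve$ is the larger eigenvalue of $K^{-1}W$,
\begin{equation}
\label{eq:lambda}
\lambda=\tfrac12\left(\Fsco+\sqrt{\Fsco^2-4\det W/\det K}\right),\qquad \Fsco\equiv\sum_\ell\F_\ell=\tr K^{-1}W .
\end{equation}
This is Roy's largest-root statistic, familiar from array processing \cite{DNS}.

Its noise distribution is known \cite{Khatri}. For $N\ge2$ the two eigenvalues have a density proportional to $(\lambda_1\lambda_2)^{N-2}(\lambda_1-\lambda_2)^2e^{-\lambda_1-\lambda_2}$. Let $P_n$ and $g_n$ be the distribution function and density of a gamma variable $\Gamma_n$ of shape $n$, evaluated at the threshold $u$. Integration gives $1-\pfa=NP_{N+1}P_{N-1}-(N-1)P_N^2$, or
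\begin{equation}
\label{eq:pfa}
\pfa=1-P_N^2+(u-N)\,g_NP_N+u\,g_N^2 .
\end{equation}
The last form also holds for $N=1$, where $\lambda=\F$.

\section{Sensitivity}
\label{sec:sens}

\subsection{Any finite set of segments}

Complex conjugation of a single $\xi_\ell$ reverses $V_\ell$ and preserves the other three Stokes parameters. We call a semi-coherent statistic \emph{helicity-blind} if it is unchanged by each such conjugation. This is the case for $\bsco$ and for the weighted or unweighted sums of $\F$, $\F_{\mathrm{AB}}$, $\ln\B$ and the Bero--Whelan statistic. None of them notices that a real source has the same handedness in every segment.

\begin{result}
\label{res:finite}
Suppose that at least two of the $K_\ell$ are invertible. For any population and any $\pfa$, the statistic $\bplus$ with $\eps'=0$ and sufficiently small $\eps>0$ has a strictly larger $\pdet$ than $\bsco$. Adding a small multiple of $R$ also strictly improves any other helicity-blind statistic that has a probability density, at almost every threshold.
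\end{result}

\begin{proof}
Condition on the unordered pairs $\{\xi_\ell,\overline{\xi_\ell}\}$, and denote this information by $\mathcal O$. It fixes all $|V_\ell|$ and every helicity-blind statistic. Since $K_\ell$ is real, the signs of the $V_\ell$ in noise are independent fair coin flips given $\mathcal O$. Writing
\begin{equation}
R-1=\frac{\sum_{\ell\ne\ell'}V_\ell V_{\ell'}}{\sum_\ell V_\ell^2},
\end{equation}
we see that $\EG[R\,|\,\mathcal O]=1$.

Let $\Lr_\ell^\pm$ be the values of $\Lr_\ell(a)$ at $V_\ell=\pm|V_\ell|$, and set $M_\ell=\frac12(\Lr_\ell^++\Lr_\ell^-)$ and $D_\ell=\frac12(\Lr_\ell^+-\Lr_\ell^-)$. The sign of $V_\ell$ enters $|a^\dagger\xi_\ell|^2$ only through the term $\theta^3V_\ell$, and $I_0$ is increasing. Hence every $D_\ell$ with $V_\ell\neq0$ has the sign of $\eta$. Averaging over the signs gives
\begin{equation}
\EG\big[\Bopt(R-1)\,\big|\,\mathcal O\big]
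=\sum_{\ell\ne\ell'}\frac{|V_\ell V_{\ell'}|}{\sum_jV_j^2}\Big\langle D_\ell D_{\ell'}\prod_{j\ne\ell,\ell'}M_j\Big\rangle>0,
\end{equation}
because two of the $V_\ell$ are almost surely nonzero. As $\Bopt$ is the likelihood ratio of the population, it follows that $\ES[R\,|\,\mathcal O]>1$.

Now let $\Sigma$ be a helicity-blind statistic with threshold $u$, and with density $p_i>0$ at $u$ under hypothesis $i\in\{\mathrm G,\mathrm S\}$. Since $0\le R\le N$, for any constant $c$ we have
\begin{equation}
\label{eq:shift}
P_i(\Sigma+\eps R>u+\eps c)=P_i(\Sigma>u)+\eps\,p_i\big(E_i[R\,|\,\Sigma=u]-c\big)+o(\eps).
\end{equation}
For $\Sigma=t$ this holds at every threshold. To see this, use polar coordinates with squared radius $\tr W$: the function $R$ depends only on the angles, and both densities of the data are continuous. For general $\Sigma$, at almost every $u$ the functions $P_i(\Sigma>u,\,R\in I)$ are differentiable for all intervals $I$ with rational endpoints. Bounding $R$ above and below by step functions then gives \eqref{eq:shift}.

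Choose $c$ strictly between $1$ and $\ES[R\,|\,\Sigma=u]$. By \eqref{eq:shift}, the new test has both a smaller $\pfa$ and a larger $\pdet$ for small $\eps>0$.
\end{proof}

\subsection{Size of the gain for many segments}

Let $\Phi$ and $\varphi$ be the standard normal distribution function and density, and let $z\equiv\Phi^{-1}(1-\pfa)$. In the many-segment limit $\bsco$ has $\pdet=\Phi(d_\beta-z)$. Appendix~\ref{app:limit} shows that no semi-coherent statistic can exceed $\Phi(d-z)$, even if it is given the true value of $a$.

\begin{result}
\label{res:gain}
Take the many-segment limit, with $\eps=\eps'$.

(i) For any population and any $\pfa$, $\bplus$ is strictly more powerful than $\bsco$ for all sufficiently small $\eps>0$.

(ii) Fix any $\eps>0$, any orientation and any $\pdet\in(0,1)$, and let $\pfa\to0$. The amplitude $h_0^+$ needed by $\bplus$ is asymptotically the smallest possible for a semi-coherent statistic. The amplitude $h_0^\beta$ needed by $\bsco$ satisfies
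\begin{equation}
\label{eq:gain}
\frac{h_0^\beta}{h_0^+}\longrightarrow\sqrt{\frac d{d_\beta}}
=\frac{\big[\sum_\ell(\ve^\dagger K_\ell\ve)^2\,\sum_\ell\tr K_\ell^2\big]^{1/4}}{\big[\sum_\ell\ve^\dagger K_\ell^2\ve\big]^{1/2}}\ge1,
\end{equation}
where the sums are understood in the limit.
\end{result}

\begin{proof}
(i) By \eqref{eq:split}, the statistic is $t+\eps(t^2+R')$. At a fixed threshold $z$, the $\eps$-derivative of the crossing probability at $\eps=0$ is $\varphi(z-d_\beta)(z^2+r-1+d^2-d_\beta^2)$. Keeping $\pfa$ fixed therefore requires the threshold $z+\eps(z^2+r-1)+o(\eps)$, and then
\begin{equation}
\left.\frac{\partial\pdet}{\partial\eps}\right|_{\eps=0}=\varphi(z-d_\beta)\,(d^2-d_\beta^2).
\end{equation}
Equality $d=d_\beta$ requires $\theta^1=\theta^2=0$, so the derivative is positive for almost every orientation. The difference quotients are bounded below uniformly in $a$, because $t^2+R'\ge0$ and $\varphi$ is bounded. Fatou's lemma gives the claim for the population.

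(ii) The square root of \eqref{eq:chi} is the length of a Gaussian vector with unit covariance, whose mean has length between $d$ and $d+b$. Its noise threshold is $z(1+o(1))$. A fixed $\pdet$ is therefore reached at $d=z(1+o(1))$, which matches the bound $\Phi(d-z)$. The $\bsco$-statistic needs $d_\beta=z(1+o(1))$. Both $d$ and $d_\beta$ are proportional to $h_0^2$, which gives \eqref{eq:gain}.
\end{proof}

We evaluate \eqref{eq:gain} in three cases.
\begin{enumerate}
\item[(a)] If the segments are equally sensitive to both polarizations ($A_\ell=B_\ell$, $C_\ell=0$), the gain is $2^{1/4}\approx1.19$ for every orientation and any $\gamma_\ell$. This is a factor $2^{3/4}\approx1.68$ in volume.
\item[(b)] For a common antenna pattern with eigenvalues $w_1\ge w_2$, the gain ranges over orientations from $(1+w_2^2/w_1^2)^{1/4}$ to $(1+w_1^2/w_2^2)^{1/4}$. The $25$-hour benchmark of \cite{PrixKrishnan,BeroWhelan,Prix} has $(A,B,C)=(0.154,\,0.234,\,-0.0104)$. For segments with this pattern the gain lies between $9\%$ and $36\%$, and is $18\%$ for circular polarization.
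\item[(c)] For very short segments from one detector, $K_\ell$ has rank one, and there is no gain for circular polarization. For linear polarization the gain is $(3/2)^{1/4}\approx1.11$, if the directions of the $K_\ell$ are uniformly distributed and independent of their size.
\end{enumerate}

Much of the gain remains at finite $\pfa$. As an illustration we take case (a), a fixed signal power and $\eps=\eps'=1/3$. We evaluate \eqref{eq:chi} by hand with the approximation \cite{Fraser}
\begin{equation}
P\big(\chi_4^2(m^2)\le u^2\big)\approx\Phi\left(u-m-\frac32\,\frac{\ln(u/m)}{u-m}\right).
\end{equation}
At $\pfa=10^{-3}$ and $\pdet=0.7$, the required $d$ drops from $5.11$ for $\bsco$ to about $4.17$, a gain of $11\%$ in amplitude. At $\pfa=10^{-10}$ and $\pdet=0.9$ it drops from $10.81$ to about $8.23$, a gain of $15\%$.

\subsection{Optimality at every false-alarm probability}

The statistic $\BP$ has no tuning constants apart from the prior. We compare it with \emph{summed} statistics $\sum_\ell f_\ell(\xi_\ell)$, and with the idealized form of PowerFlux,
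\begin{equation}
\label{eq:Z}
Z\equiv\max_{\eta,\psi}\frac{\theta\cdot X}{\sqrt{\theta\T G\theta}} .
\end{equation}

\begin{result}
\label{res:opt}
(i) In the many-segment limit, $\BP$ has the same $\pdet$ as $\Bopt$ for any population and any $\pfa$.

(ii) Let $\sigma\equiv\max_\ell s_\ell$. If all signals of the population satisfy $\sigma\le1/4$ and $\sigma(d+d^2)\le1/3$, then for finite $N$ and every $\pfa$,
\begin{equation}
\label{eq:rate}
\pdet(\Bopt)-\pdet(\BP)\le7\av{\sigma\,(d+d^2)} .
\end{equation}

(iii) In the many-segment limit, $\BP$ is strictly more powerful than every semi-coherent summed statistic that satisfies the Lindeberg condition in noise. For $\pfa\le1/2$ it is also strictly more powerful than $Z$.
\end{result}

The proofs are in Appendices~\ref{app:limit} and \ref{app:relation}. The bound \eqref{eq:rate} is conservative, and its purpose is to establish the rate $O(N^{-1/2})$ for comparable segments and bounded $d$.

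For rank-one $K_\ell$, part (i) answers the question of \cite{MendellWette} in the many-segment limit. In that case $\bsco$ coincides with the ``circular PowerFlux'' statistic, which they found to be typically the most efficient of those they tested. Appendix~\ref{app:limit} gives a reason for the good performance of $\bsco$: among summed statistics, it has the largest population-averaged shift in units of the noise standard deviation.

\subsection{Equal segments of any length}

For equal segments, the signal need not be weak in each segment.

\begin{result}
\label{res:equal}
For equal segments, $\BP$ is the exact likelihood ratio of $W$. It is therefore the most powerful function of $W$, for every $N$, population and $\pfa$. For $N\ge2$ it is strictly more powerful than $\bsco$, $\Fsco$ and $\Fsco_{\mathrm{AB}}$, with or without weights.
\end{result}

\begin{proof}
Let $\Xi$ be the $2\times N$ matrix with columns $\xi_\ell$, so that $W=\Xi\Xi^\dagger$. Its noise distribution is invariant under right multiplication by unitary matrices, and $W$ labels the orbits. The likelihood ratio of $W$ is therefore the unitary average of $\exp(2\,\mathrm{Re}\,a^\dagger\Xi c-S)$, where $c_\ell=e^{-i\phi_\ell}$.

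The average makes $c/\sqrt N$ uniform on the unit sphere of $\mathbb C^N$, where any one coordinate $w$ has $E|w|^{2n}=n!/(N)_n$. Expanding the exponential gives $e^{-S}{}_0F_1(;N;Na^\dagger Wa)$, the rank-one case of the noncentral Wishart density ratio \cite{James}. This is $\widetilde\Lr(a)$, and the first two claims follow from the Neyman--Pearson lemma.

The competing statistics have the form $\tr(PW)$ with $P$ real and symmetric, so they are constant along the direction $\tau_3$. The function $\BP(W)$ is finite, being at most $e^{\Fsco}$. It is convex, and strictly convex along $\tau_3$, since ${}_0F_1$ is strictly convex and $\theta^3\ne0$ almost surely. For $N\ge2$, $W$ has a positive density on the positive-definite matrices. Equal power would force the two detection regions to agree almost everywhere. Then $\BP$ would be constant on a level set of $\tr(PW)$, which is impossible.
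\end{proof}

It remains to bound what is lost by keeping only $W$. Define $J(x)\equiv x-\ln(1+x)$ and $\Lambda\equiv\ln(1/\pfa)$, and let $S_n(\Lambda)$ be the positive solution of
\begin{equation}
nJ(S_n/n)=\Lambda .
\end{equation}

\begin{result}
\label{res:five}
Consider equal segments, fix $\delta\in(0,1)$ and let $\pfa\to0$. The following limits hold uniformly in $N$, $K$ and the orientation.

(i) The statistic $\lambda$ of \eqref{eq:lambda} has $\pdet\to1$ if $S\ge(1+\delta)S_N$.

(ii) Every semi-coherent statistic, even one that is given $a$, has $\pdet\to0$ if $S\le(1-\delta)S_N/1.1$.

(iii) The statistic $\Fsco$ has $\pdet\to1$ if $S\ge(1+\delta)S_{2N}$, and $\pdet\to0$ if $S\le(1-\delta)S_{2N}$.
\end{result}

The proof is in Appendix~\ref{app:five}. Since $S\propto h_0^2$ and $\sqrt{1.1}<1.05$, no semi-coherent statistic can improve on $\lambda$ by as much as $5\%$ in amplitude in this limit. By Result~\ref{res:equal}, $\BP$ is at least as powerful as $\lambda$ for its population.

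Parts (i) and (iii) show that $\lambda$ needs the same total signal power as $\Fsco$ would need with half as many segments of twice the length. In case (a) above, $\bsco$ is equivalent to $\Fsco$. The amplitude gain $\sqrt{S_{2N}/S_N}$ tends to $2^{1/4}$ for $N\gg\Lambda$, and to $1$ for $N\ll\Lambda$.

\section{Conclusions}
\label{sec:concl}

The weak-signal statistic $\bsco$ uses one of four Stokes parameters that can be summed over segments without knowing their relative phases. Using all four gives the analytic statistic $\bplus$, which can be tuned to beat $\bsco$ whenever two segments respond to both polarizations.

For many segments, the gain is given by \eqref{eq:gain}. It is $19\%$ in amplitude for a balanced antenna pattern at small false-alarm probability, and no semi-coherent statistic can gain more. The version $\BP$ attains the optimum at every false-alarm probability in this limit. For any number of equal segments, the largest-root statistic is asymptotically within $5\%$ of the optimum.

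These results have limits. They do not improve the analytic approximation for a single coherent segment, and the gain is modest when there are few segments or when each responds to only one polarization. Result~\ref{res:finite} does not specify the best $\eps$, and \eqref{eq:chi} is a limiting distribution. At finite $N$, thresholds and coefficients should be calibrated with synthesized statistics as in \cite{Prix}. We have no sharp bound on the distance to the optimum for strong signals in unequal segments.

All comparisons are made at a fixed segment setup, in Gaussian noise and without template mismatch. The additional sums increase the cost of the summation step by a fixed factor, so a comparison at fixed computing cost, and tests on detector data, are natural next steps.

\appendix

\section{Likelihood ratio for weak segments}
\label{app:limit}

\subsection{Finite-$N$ bound}

The product formula for Bessel functions and Rayleigh's sums over their zeros \cite{Watson} give, for $\nu\ge1$,
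\begin{equation}
f_\nu(U)\equiv\ln{}_0F_1(;\nu;\nu U)=\sum_j\ln(1+c_jU),\qquad c_j>0,
\end{equation}
with $\sum c_j=1$, $\sum c_j^2=1/(\nu+1)$ and $\sum c_j^3=2/[(\nu+1)(\nu+2)]$. Hence $f_\nu$ is concave for $U\geq0$, with $0<f_\nu'\le1$ and
\begin{equation}
\label{eq:fbounds}
0\le f_\nu(U)-U+\frac{U^2}{2(\nu+1)}\le\frac{2U^3}{3(\nu+1)(\nu+2)} .
\end{equation}

Fix $a$, and omit segments with $s_\ell=0$. Let $y_\ell\equiv|a^\dagger\xi_\ell|^2/s_\ell$, which in noise are independent unit exponentials, and let $T\equiv\theta\cdot X=\sum_\ell s_\ell(y_\ell-1)$. Then
\begin{equation}
\ln\Lr=-S+\sum_\ell f_1(s_\ell y_\ell),\qquad \ln\widetilde\Lr=-S+f_\nu(S+T).
\end{equation}
With $\bar s\equiv d^2/S\le\sigma\le d$, we have $S^2/\nu=d^2$, $S/\nu=\bar s$ and $1/\nu=\bar s^2/d^2$. Equation \eqref{eq:fbounds} gives
\begin{equation}
\label{eq:diff}
\ln\Lr-\ln\widetilde\Lr\le\frac14\sum_\ell s_\ell^2(2-y_\ell^2)+\frac19\sum_\ell s_\ell^3y_\ell^3+\bar s\,T+\frac{\bar s^2T^2}{2d^2}.
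\end{equation}

Assume $\sigma\le1/4$ and $x\equiv\sigma(d+d^2)\le1/3$. With a signal present, $E_a[y_\ell^n]=n!\,L_n(-s_\ell)$ in terms of Laguerre polynomials. Therefore
\begin{equation}
E_a[y_\ell^2]\ge2,\quad E_a[y_\ell^3]\le11.1,\quad \mathrm{var}[y_\ell^2]\le49,\quad E_a[T]=d^2,\quad\mathrm{var}[T]\le\tfrac32d^2 .
\end{equation}
The positive part of a random variable has mean at most the positive part of its mean plus half its standard deviation. The positive parts of the four terms in \eqref{eq:diff} thus have means at most
\begin{equation}
\tfrac78\sigma d,\qquad1.24\,\sigma d^2,\qquad\sigma(d^2+0.62\,d),\qquad\sigma\left(\tfrac18d^2+\tfrac34d\right),
\end{equation}
whose sum is below $2.4x$. Using $1-e^{-u}\le u$, we obtain
\begin{equation}
\EG[(\Lr-\widetilde\Lr)_+]=E_a[(1-\widetilde\Lr/\Lr)_+]\le2.4x .
\end{equation}

Next, concavity gives $f_\nu(S+T)\le f_\nu(S)+pT$ with $0<p\le1$. From \eqref{eq:fbounds} and the exponential distribution of the $y_\ell$,
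\begin{align}
f_\nu(S)-S&\le-\tfrac12d^2+\tfrac12\sigma^2+\tfrac23\sigma d^2,\\
\ln\EG[e^{pT}]&=\sum_\ell\big[-ps_\ell-\ln(1-ps_\ell)\big]\le\tfrac12d^2+\tfrac49\sigma d^2 .
\end{align}
Hence $\EG[\widetilde\Lr]\le e^{10x/9}\le1+1.4x$, and
\begin{equation}
\label{eq:L1}
\EG|\Lr-\widetilde\Lr|=2\EG[(\Lr-\widetilde\Lr)_+]+\EG[\widetilde\Lr]-1\le7x .
\end{equation}

Let $\omega$ and $\omega_*$ be the indicators of detection by $\BP$ and $\Bopt$ at the same $\pfa$, and let $u$ be the threshold on $\BP$. Then $(\BP-u)(\omega_*-\omega)\le0$ and $\EG[\omega_*-\omega]=0$. It follows that
\begin{equation}
\EG[\Bopt(\omega_*-\omega)]\le\EG[(\Bopt-\BP)(\omega_*-\omega)]\le\EG|\Bopt-\BP| .
\end{equation}
Together with \eqref{eq:L1} this proves Result~\ref{res:opt}(ii).

\subsection{The many-segment limit}

For fixed $a$ we have $\sigma\to0$. In noise, $\sum_\ell s_\ell^2y_\ell^2-2d^2$ and $\sum_\ell s_\ell^3y_\ell^3$ tend to zero in probability. By \eqref{eq:fbounds}, so does $\Lr-\Lr^\circ$, where $\Lr^\circ\equiv\exp(T-d^2/2)$ is the expression \eqref{eq:lan}. The variables $\Lr$ are uniformly integrable, since they and their limit in distribution are nonnegative with mean one.

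To average over $a$, restrict to the event $X\T G^{-1}X\le M^2$, which has noise probability at least $1-4/M^2$. On this event $T\le Md$ for all $a$, so that $\Lr^\circ\le e^{M^2/2}$ and $Y\le\nu+M\sqrt\nu$. The function $e^{-S}{}_0F_1(;\nu;SY)$ increases with $Y$, and has mean one if $Y$ is distributed as $\Gamma_\nu$. Markov's inequality gives
\begin{equation}
\widetilde\Lr\le1/P(\Gamma_\nu\ge\nu+M\sqrt\nu).
\end{equation}
The right-hand side is bounded for $\nu\ge1$, by continuity and the central limit theorem.

Dominated convergence now shows that $\EG|\Bopt-\BP|$ and $\EG|\Bopt-\av{\Lr^\circ}|$, restricted to this event, tend to zero. Since $M$ is arbitrary, $\Bopt$ and $\BP$ converge in distribution, jointly with $X$, to the same limit
\begin{equation}
\B_\infty(X)\equiv\av{\exp\left(\theta\cdot X-\tfrac12\theta\T G\theta\right)} .
\end{equation}
This function is finite and strictly convex on the range of $G$, because the vectors \eqref{eq:theta} span $\mathbb R^4$. In particular its distribution has no atoms. It has noise mean one, so $\Bopt$ is uniformly integrable.

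The detection probability of a region is the noise average of $\Bopt$ over it. It therefore converges to the corresponding average of $\B_\infty$, which is the usual contiguity argument \cite{vdV}. This proves Result~\ref{res:opt}(i). Applied to a single known $a$, the same argument shows that the best limiting detection probability is that of the test $T>zd$, namely $\Phi(d-z)$.

\subsection{Summed statistics}

Let $\Sigma$ be a summed statistic, standardized in noise and satisfying the Lindeberg condition. Every subsequence has a further subsequence along which $(X,\Sigma)$ has a jointly Gaussian limit. Suppose that $\Sigma$ attains the optimal limiting $\pdet$. By uniqueness in the Neyman--Pearson lemma, the event $\Sigma\le z$ agrees almost surely with an event $\B_\infty(X)\le u$. Then $\Sigma$ must be a linear function of $X$, and a sublevel set of $\B_\infty$ is a half-space. Since $r\ge3$, this contradicts strict convexity, which proves the first claim of Result~\ref{res:opt}(iii).

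A signal shifts the limiting mean of $\Sigma$ by $\theta\cdot\mathrm{cov}[X,\Sigma]$. If $\av{h_0^2}$ is finite, the population average of this shift is $\av{\theta^0}\mathrm{cov}[X_0,\Sigma]\le\av{\theta^0}\sqrt{G_{00}}$. Equality holds for $\Sigma=t$.

\section{Equal segments at small false-alarm probability}
\label{app:five}

We use the elementary inequalities $x^2/(1+x)=xJ'(x)\le2J(x)$ and $J(x)\le\min(x,x^2/2)$. The function $S_n(\Lambda)$ is concave and vanishes at zero, and $S_n\ge\max(\Lambda,\sqrt{2n\Lambda})$.

\subsection{Sensitivity of $\lambda$ and $\Fsco$}

At $u=n(1+x)$ with $x>0$, write $\mathcal E\equiv nJ(x)$. Chernoff's bound and Stirling's formula give
\begin{equation}
\label{eq:stirling}
1-P_n\le e^{-\mathcal E},\qquad e^{-1/12}\le\frac{u\,g_n}{\sqrt{n/2\pi}\;e^{-\mathcal E}}\le1 .
\end{equation}
Inserting these into \eqref{eq:pfa} with $n=N$ yields $\pfa\le(3+\sqrt{\mathcal E})e^{-\mathcal E}$. The threshold on $\lambda$ is therefore at most $N+(1+o(1))S_N(\Lambda)$.

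With a signal present, $\lambda\ge\sum_\ell y_\ell$, and this sum has mean $N+S$ and variance $N+2S$. Since $(N+2S_N)/S_N^2\le3/\Lambda$, Chebyshev's inequality proves Result~\ref{res:five}(i).

In noise $\Fsco$ is distributed as $\Gamma_n$ with $n=2N$, so by \eqref{eq:stirling} its threshold is at most $n+S_n(\Lambda)$. The density $g_n$ decreases beyond $n-1$. For $\mathcal E\ge1$ this gives
\begin{equation}
P(\Gamma_n>u-\sqrt n)\ge\sqrt n\,g_n\ge\frac{e^{-\mathcal E}}{3(1+x)},
\end{equation}
where $1+x=O(\mathcal E)$. Taking $\mathcal E=\Lambda-O(\ln\Lambda)$ shows that the threshold is $n+(1+o(1))S_n(\Lambda)$. With a signal, $\Fsco$ has mean $n+S$ and variance $n+2S$, and part (iii) follows from Chebyshev's inequality.

\subsection{Information in one segment}

Let $D(s)\equiv E_a[\ln\Lr_\ell]$ for $s_\ell=s$. We will show that
\begin{equation}
\label{eq:D}
D'(s)\le1.1\,J'(1.1s),\qquad\text{and hence}\qquad D(s)\le J(1.1s).
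\end{equation}
Here $\Lr_\ell$ is the likelihood ratio for observing $\sqrt s\,e^{i\phi}$ in unit complex Gaussian noise, with $\phi$ uniform. The mutual information of this channel is $s-D(s)$. By \cite{GSV}, its derivative with respect to $s$ is the minimum mean-square error in estimating $e^{i\phi}$. The posterior mean of $e^{i\phi}$ has modulus $I_1/I_0$, where all Bessel functions have argument $2\sqrt u$ and $u=sy_\ell$. Therefore
\begin{equation}
\label{eq:mmse}
1-D'(s)=E_a\!\left[1-\frac{I_1^2}{I_0^2}\right]=e^{-s}\,\EG\!\left[\frac{I_1}{2\sqrt u}+\frac{\Delta}{I_0}\right].
\end{equation}
The standard series for products of Bessel functions \cite{Watson} give
\begin{equation}
\Delta\equiv I_0^2-I_1^2-\frac{I_0I_1}{2\sqrt u}=\sum_{n\ge0}\binom{2n}{n}\frac{u^n}{2(n+1)^2\,n!^2}=\frac12+\frac u4+\frac{u^2}{12}+\frac{5u^3}{288}+\dots
\end{equation}
Comparing coefficients with $I_0=\sum_nu^n/n!^2$, we find
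\begin{equation}
\left(\frac12-\frac u4\right)I_0\le\frac12+\frac u4\le\Delta,\qquad
\Delta-\frac{I_0}3\ge\frac16-\frac u{12}+\frac{7u^3}{864}>0 .
\end{equation}
The cubic is positive because its linear part is nonnegative for $u\le2$, and it is increasing for $u\ge2$. Since $\EG[I_1/(2\sqrt u)]=(e^s-1)/(2s)$, equation \eqref{eq:mmse} yields
\begin{equation}
e^s\big(1-D'(s)\big)\ge\frac{e^s-1}{2s}+\chi,\qquad\chi\equiv\max\left(\frac12-\frac s4,\,\frac13\right).
\end{equation}

As $1-1.1J'(1.1s)=(1-0.11s)/(1+1.1s)$, it suffices to show that
\begin{equation}
\Psi\equiv(1+1.1s)\left(\frac{e^s-1}{2s}+\chi\right)-(1-0.11s)e^s\ge0 .
\end{equation}
The series of $\Psi-(1+1.1s)\chi$ has constant term $-\frac12$. For $n\ge1$ its coefficients are $[\frac1{2(n+1)}-0.45+0.11n]/n!$, which are positive for $n\ge3$. Thus
\begin{equation}
\Psi\ge(1+1.1s)\chi-\tfrac12-0.09s-0.032s^2+0.00375s^4 .
\end{equation}
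For $s\le2/3$ this is at least $0.21s-0.307s^2\ge0$. For $s\ge2/3$ it is at least
\begin{equation}
-\tfrac16+0.2766s-0.032s^2+0.00375s^4 .
\end{equation}
The first three terms form a concave function that is positive at $s=2/3$ and at $s=3$. For $s\ge3$, the first two terms and the last two terms each have a positive sum. This proves \eqref{eq:D}.

\subsection{Bound for all semi-coherent statistics}

The Gaussian Poincar\'e inequality, applied to the two noise components of variance $\frac12$, gives
\begin{equation}
\mathrm{var}[\ln\Lr_\ell]\le2s\,E_a[I_1^2/I_0^2]=2sD'(s)\le4J(1.1s).
\end{equation}
If $1.1S\le(1-\delta)S_N$, convexity of $J$ shows that $\ln\Lr$ has mean at most $(1-\delta)\Lambda$ and variance at most $4\Lambda$. Any semi-coherent test satisfies $\pdet\le P_a(\ln\Lr>u)+e^u\pfa$. Taking $u=(1-\delta/2)\Lambda$ gives
\begin{equation}
\pdet\le\frac{16}{\delta^2\Lambda}+e^{-\delta\Lambda/2},
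\end{equation}
which proves Result~\ref{res:five}(ii).

\section{Relation to PowerFlux and the phase-relaxed $\F$-statistic}
\label{app:relation}

For rank-one $K_\ell$, the vector $G_{\mathrm{lin}}^{-1}X$ corresponds to the least-squares estimate called ``generalized PowerFlux II'' in \cite{MendellWette}, after subtracting the noise mean. The statistic $Z$ of \eqref{eq:Z} maximizes the standardized weighted power over polarization. For equal segments $Z=(\lambda-N)/\sqrt N$.

To complete Result~\ref{res:opt}(iii), let $u\ge0$ be the limiting threshold on $Z$ for $\pfa\le1/2$. Take the linearly polarized Stokes vector $\theta_0=(1,1,0,0)$ and the vector $n=(-1,1,0,0)$. Then $\theta\cdot n\le0$ for every physical $\theta$, and $\theta_0\cdot n=0$. By the Cauchy--Schwarz inequality, $Z=u$ along the whole half-line
\begin{equation}
X=\frac{u\,G\theta_0}{\sqrt{\theta_0\T G\theta_0}}+c\,n,\qquad c\ge0 .
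\end{equation}
Adding a positive multiple of $G\theta_0$ increases $Z$, so this half-line lies on the boundary of the closed convex set $Z\le u$. If $Z$ were optimal, this set would be a sublevel set of $\B_\infty$. Then $\B_\infty$ would be constant on the half-line, contradicting strict convexity.

Cutler's statistic \cite{Cutler} can be written as $\F_{\mathrm{pr}}=\max_{\ve}\big(\sum_\ell|\ve^\dagger\xi_\ell|\big)^2/k$. It is semi-coherent, so Results~\ref{res:opt}(i) and \ref{res:five}(ii) bound its power. For many equal segments we can say more. It is then equivalent to the maximum over $\ve$ of the standardized sum of $|\ve^\dagger\xi_\ell|/\sqrt{k_\ell}$.

Each term has noise variance $1-\pi/4$, and a weak signal raises its mean by at most $\sqrt\pi\,s_\ell/4$. The limiting shift of the standardized sum is therefore at most $c_0d$, with $c_0^2=\pi/(16-4\pi)\approx0.915$. This is the classical efficiency of a linear detector relative to a square-law detector \cite{Marcum}.

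The terms are Lipschitz in the normalized polarization vector, which ranges over a compact set. The sums therefore converge to a bounded Gaussian process, to which a signal adds the above shift \cite{vdV}. The threshold is at least $z$, so as $\pfa\to0$ detection requires $c_0d\ge z(1-o(1))$. In this limit $\F_{\mathrm{pr}}$ needs an amplitude larger than that of $\bplus$ by a factor of at least $c_0^{-1/2}\approx1.02$, in addition to its iterative maximization over $N$ phases.

\end{document}
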